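\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\hC{\mathbb{C}}\def\hE{\mathbb{E}}\def\hF{\mathbb{F}}\def\hG{\mathbb{G}}
\def\hP{\mathbb{P}}\def\hQ{\mathbb{Q}}\def\hR{\mathbb{R}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\sU{\mathscr{U}}\def\sB{\mathscr{B}}\def\sC{\mathscr{C}}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator*{\med}{med}

\begin{document}

\title{\bf Kyle-Back Equilibrium Models with Price Feedback\\ and Long-memory Noise Trading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

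\begin{abstract}
In this paper we consider the Kyle-Back insider trading model with an arbitrary flow of private information and a fundamental value that responds linearly to the market price. We prove that an equilibrium always exists when the noise order flow is H\"older continuous in mean square with an exponent $H>1/2$, as is fractional Brownian motion with long memory. No Gaussian, Markovian or independence assumption is made, and there is no trading cost. For square integrable values the strategy is optimal under rational pricing and against all undetectable deviations; for bounded values we also construct the prices off the equilibrium path. The exponent $1/2$ is sharp. In the Ornstein-Uhlenbeck model of Ma, Sun and Zhou with Brownian noise, an arbitrarily small feedback rules out equilibrium once general strategies are allowed. With fractional noise, the insider's problem in that model has a solution if and only if $H>1/2$.
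\end{abstract}

\noindent{\bf Keywords.} Strategic insider trading, Kyle-Back equilibrium, price feedback, fractional Brownian motion, inconspicuous trading, minimax theorem.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 91G15, 91A27; 60G22, 60G35, 93E20.

\section{Introduction}

In the model of Kyle \cite{K85} and Back \cite{B92}, an insider who has private information on an asset hides her orders among those of noise traders. Competitive market makers see only the total order flow, and quote the conditional expectation of the asset's value. An equilibrium consists of a trading strategy and a pricing rule, each of which is the correct response to the other. Since the insider's payoff is linear in an unbounded control, and the control determines the filtration of the market, standard existence theorems do not apply.

Most known equilibria have therefore been constructed explicitly. For dynamic information we refer to \cite{BP98,Dani} in the Gaussian case, and to \cite{CCD11} for Markov bridges. The transport and variational methods of \cite{CENV,ENV} cover further models, under structural or dual attainment conditions. Qiao and Zhang \cite{QZ} characterize the equilibria with bounded trading rates by forward-backward SDEs, and describe existence in a general model as a challenging problem. Two extensions are of particular concern to us. Ma, Sun and Zhou \cite{MSZ} let the market price enter the drift of the fundamental value. They optimize over deterministic trading intensities in a Gaussian model, and ask for a treatment of non-Gaussian models and of general admissible controls; Ma and Tan \cite{MT} pursue this under an affine structure and compatibility conditions. Biagini, Hu, Meyer-Brandis and {\O}ksendal \cite{BHMO} take the noise to be a fractional Brownian motion with $H>1/2$, and derive an equation for the optimal intensity when the value is static and Gaussian. Long memory of order flow is well documented \cite{BFL}, and a stationary Gaussian Kyle model with correlated noise is studied in \cite{VMTB}.

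In this paper we treat feedback and memory together, for an arbitrary information flow. Two notions of equilibrium have to be compared. In \cite{K85,B92} the pricing rule stays fixed when the insider deviates, whereas in \cite{BHMO,MSZ} the price is recomputed for every strategy, which is a Stackelberg problem (see \cite[\S2.1]{QZ}). We show that the two problems have the same value, and that a solution of the second can be normalized so as to resist deviations in the first (Theorem \ref{equiv}). The normalized strategies, which we call {\it balanced}, are those whose expected profit does not depend on the pricing rule. Without feedback they are the familiar inconspicuous strategies.

Our main results are the following two. First, if the noise is $H$-H\"older in mean square with $H>1/2$, then every balanced strategy is as regular as the noise, with a universal constant. The balanced strategies thus form a compact set, and an equilibrium exists for every information flow (Theorem \ref{exist}). To our knowledge this is the first existence theorem for a continuous time Kyle-Back model without trading costs or bounds on trading that puts no structural condition on the private information. For fractional noise we also show that all information is revealed by the terminal time (Theorem \ref{reveal}). Second, the theorem fails at $H=1/2$, and it fails in the basic example. In the Gaussian model of \cite{MSZ} with Brownian noise, no strategy is optimal as soon as the feedback coefficient is nonzero at the terminal time, however small it is. For $H<1/2$ the insider's profit is unbounded (Theorem \ref{sharp}).

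The link between inconspicuous trading and a variational problem comes from the one-period model of Rochet and Vila \cite{RV}, developed by Kramkov and Xu \cite{KX}. Our a priori estimate uses the dyadic argument familiar from Young integration. The duality for covariance paths in Section 6 is close in spirit to that of \cite{ENV}. We do not treat nonlinear feedback, and we do not prove uniqueness of the equilibrium price. Our equilibrium strategy is a weak solution: it may use private randomization, and it has zero quadratic variation but is not shown to be absolutely continuous.

The paper is organized as follows. Section 2 formulates the problem. In Section 3 we introduce balanced strategies, compare the two notions of equilibrium, and state the existence theorem, which is proved in Section 4. Section 5 gives a necessary condition at the terminal time. In Section 6 we work out the Gaussian model for all $H\in(0,1)$.

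\section{Problem Formulation}

Let $\Omega$ be a Polish space with Borel $\sigma$-field $\cG$ and a probability measure $\hP$. A filtration $\hG=\{\cG_t\}_{t\in[0,T]}$ describes the information of the insider. We write $\|\cdot\|_p$ for $L^p$-norms, and $\hC$ for the space of continuous real functions on $[0,T]$ that vanish at $0$. Filtrations are completed by null sets when needed.

The cumulative order of the noise traders is a continuous, square integrable, $\hG$-adapted process $Z$ with $Z_0=0$. The insider's position is $X$. The market makers observe $Y=X+Z$, whose filtration is $\hF^Y$, and quote a price $P_t$. At time $T$ the asset pays
\begin{equation}\label{V}
V=\xi+\int_0^T\gamma_tP_t\,dt .
\end{equation}
The following assumption is in force throughout.

\begin{assum}\label{A1}
$\xi\in L^2(\cG)$. The function $\gamma$ is deterministic and continuous, and $\Gamma_t:=\int_t^T\gamma_s\,ds<1$ for all $t\in[0,T]$.
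\end{assum}

We set $w_t=(1-\Gamma_t)^{-1}$, so that $w>0$, $w_T=1$ and $w'=-\gamma w^2$. The classical model is the case $\gamma\equiv0$. The dynamics of \cite{MSZ},
\begin{equation}\label{OU}
dV_t=(f_tV_t+g_tP_t+h_t)dt+\sigma_tdB_t,
\end{equation}
lead to (\ref{V}) with $V=V_T$ and
\begin{equation}\label{OUxi}
\phi_t=e^{\int_t^Tf_sds},\qquad \gamma_t=\phi_tg_t,\qquad \xi=\phi_0V_0+\int_0^T\phi_t(h_tdt+\sigma_tdB_t).
\end{equation}

\begin{defn}\label{strat}
A {\rm strategy with disclosure} is a pair $(X,\hF)$, defined on an extension of $(\Omega,\cG,\hP)$, where $X$ is a continuous square integrable process with $X_0=0$ and $\hF=\{\cF_t\}$ is a filtration, such that:

(i) $Y=X+Z$ is $\hF$-adapted, and $\cF_t$ is conditionally independent of $\cG$ given $\cG_t$, for every $t$;

(ii) $X$ has zero energy: $\sum_i\|X_{t_{i+1}}-X_{t_i}\|_2^2\to0$ as the mesh of the partition tends to $0$;

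(iii) there is a measurable process $a$ with $\hE\int_0^Ta_t^2dt<\infty$ and
\[
\hE\Big[X_t-X_s-\int_s^ta_rdr\,\Big|\,\cF_s\Big]=0,\qquad s\le t.
\]
If $\hF=\hF^Y$ we speak of an {\rm admissible strategy}, and identify it with the law $\mu$ of $(\omega,Y)$ on $\Omega\times\hC$. The set of admissible strategies is denoted by $\sU$.
\end{defn}

Condition (i) says that the insider may randomize but cannot anticipate. Condition (ii) excludes a martingale part. In (iii) we may replace $a$ by its orthogonal projection onto the $\hF$-predictable processes, which is the trading rate expected by the market. Every strategy $dX_t=\theta_tdt$ with $\theta$ adapted and $\hE\int_0^T\theta_t^2dt<\infty$ is admissible, with $a=\theta$. So is the Brownian bridge strategy of \cite{K85,B92}, with $a=0$. Filtrations larger than $\hF^Y$ will serve only as a tool in the proofs.

A {\it pricing rule} is a universally measurable function $P:[0,T]\times\hC\to\hR$ with $P(t,y)=P(t,y_{\cdot\wedge t})$, and we write $P_t=P(t,Y)$. For a predictable, square integrable price process the insider's expected profit is
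\begin{equation}\label{J}
J(\mu,P)=\hE[VX_T]-\hE\int_0^TP_ta_t\,dt=\hE[\xi X_T]-\hE\int_0^TP_t(a_t-\gamma_tX_T)\,dt .
\end{equation}
It does not depend on the choice of $a$. The set $\sU$ is convex, and $J$ is affine in each argument.

\begin{rem}
If $a=\theta$ is the trading rate, (\ref{J}) is the usual $\hE\int_0^T(V-P_t)\theta_tdt$. In general, if $P$ is a square integrable martingale, then (\ref{J}) is the limit of $\hE\sum_i(V-P_{t_i})(X_{t_{i+1}}-X_{t_i})$ as the mesh tends to zero. By (ii) the limit is the same if the orders are executed at $P_{t_{i+1}}$.
\end{rem}

A price process is {\it rational} if
\begin{equation}\label{rat}
P_t=\hE\Big[\xi+\int_0^T\gamma_sP_sds\,\Big|\,\cF_t\Big]\qquad\text{for a.e. }t .
\end{equation}
By Lemma \ref{price} below, every strategy has exactly one square integrable rational price. We denote the profit at this price by $\bar J(\mu)$, or by $\bar J(X,\hF)$ for a strategy with disclosure.

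\begin{defn}\label{eq}
A pair $(\mu^*,P)$ is a {\rm Kyle-Back equilibrium in the class} $\sU'\subseteq\sU$ if $\mu^*\in\sU'$, the rule $P$ is rational for $\mu^*$, and $J(\mu,P)\le J(\mu^*,P)$ for every $\mu\in\sU'$ such that $P\in L^2(dt\otimes\mu)$. If $\sU'=\sU$ we simply call it a {\rm Kyle-Back equilibrium}.
\end{defn}

For a finite measure $\hQ$ on $\hC$, called a reference measure, let $\sU(\hQ)$ be the class of strategies under which, for every $t<T$, the law of $Y_{\cdot\wedge t}$ is absolutely continuous with respect to its law under $\hQ$. The optimization problem of \cite{BHMO,MSZ}, posed over all admissible strategies, is
\begin{equation}\label{opt}
J^*=\sup_{\mu\in\sU}\bar J(\mu).
\end{equation}

\begin{rem}
As in \cite{B92,MT}, the final position is valued at $V$; in \cite{MSZ} it is valued at $P_T$, which equals $V$ at the optimum found there. The price in \cite{MSZ} is $\hE[V_t|\cF^Y_t]$. It has the drift $(f_t+g_t)P_t+h_t$, and it agrees with (\ref{rat}) when $f+g=h=0$. In that case $\Gamma_t=1-\phi_t<1$ automatically.
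\end{rem}

\section{Balanced Strategies and the Existence of Equilibrium}

\subsection{The General Result}

\begin{defn}
An admissible strategy is {\rm balanced} if
\begin{equation}\label{bal}
\hE\big[X_t-X_s-(\Gamma_s-\Gamma_t)X_T\,\big|\,\cF^Y_s\big]=0,\qquad s\le t .
\end{equation}
The set of balanced strategies is denoted by $\sB$.
\end{defn}

For an absolutely continuous strategy, (\ref{bal}) is the conditional mean-field constraint $\hE[\theta_t|\cF^Y_t]=\gamma_t\hE[X_T|\cF^Y_t]$. For a balanced strategy we may take $a_t=\gamma_tX_T$, so that (\ref{J}) becomes
\begin{equation}\label{immune}
J(\mu,P)=\hE^\mu[\xi X_T],\qquad \mu\in\sB,\quad P\in L^2(dt\otimes\mu).
\end{equation}
Our first result holds for any noise process, including Brownian motion.

\begin{thm}\label{equiv}
(i) $J^*=\sup_{\mu\in\sB}\hE^\mu[\xi X_T]$. If (\ref{opt}) has a solution, then it has a balanced solution.

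(ii) If $(\mu^*,P)$ is a Kyle-Back equilibrium and $P$ is square integrable under every balanced strategy, then $\mu^*$ solves (\ref{opt}).

(iii) Conversely, let $\mu^*$ be a balanced solution of (\ref{opt}), with rational price $P^*$ and order flow law $\hQ^*$. For $\mu\in\sU$ and $\e\in(0,1)$, let $P^\e$ be the rational price of $\mu_\e=(1-\e)\mu^*+\e\mu$. Then
\begin{equation}\label{stable}
J(\mu,P^\e)\le J(\mu^*,P^\e)=J^*,\qquad\text{and}\qquad \lim_{\e\to0}P^\e=P^*\ \text{ in }L^2(dt\otimes\mu^*).
\end{equation}
Moreover, $(\mu^*,P^*)$ is a Kyle-Back equilibrium in the class $\sU(\hQ^*)$.
\end{thm}

Thus no deviation is profitable if the market makers give it any positive prior probability. The class $\sU(\hQ^*)$ consists of the deviations that they cannot detect with certainty before $T$. We now turn to existence.

\begin{assum}\label{A2}
There are $H\in(1/2,1]$ and $K>0$ such that $\|Z_t-Z_s\|_2\le K|t-s|^H$ for all $s,t$.
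\end{assum}

This holds for fractional Brownian motion with $H>1/2$, and for the moving average of a Brownian motion over an arbitrarily short window. The noise need not be Gaussian or independent of $\xi$.

We recall that a {\it medial limit} is a linear functional ``$\med$'' on bounded real sequences, lying between $\liminf$ and $\limsup$, with the following property. For every uniformly bounded sequence of Borel functions $F_n$ on a Polish space, $\med_nF_n$ is universally measurable, and $\int\med_nF_n\,dm=\med_n\int F_n\,dm$ for every finite measure $m$. By a theorem of Mokobodzki, medial limits exist under the continuum hypothesis \cite{Meyer}. They were used in \cite{Nutz} to deal with mutually singular models, and we use them for the same purpose, only in the last assertion below.

\begin{thm}\label{exist}
Let Assumption \ref{A2} hold.

(i) Problem (\ref{opt}) has a balanced solution $\mu^*$, and under it $\|X_t-X_s\|_2\le C|t-s|^H$. All conclusions of Theorem \ref{equiv}(iii) hold for $\mu^*$.

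(ii) There are bounded pricing rules $P^n$, continuous in $y$, such that $P^n\to P^*$ in $L^2(dt\otimes\mu^*)$ and $\limsup_nJ(\mu,P^n)\le J^*$ for every $\mu\in\sU$.

(iii) Suppose that $\xi$ is bounded. For every reference measure $\hQ$ there is a bounded Borel pricing rule $P$ such that $(\mu^*,P)$ is a Kyle-Back equilibrium in the class $\sU(\hQ+\hQ^*)$. If a medial limit exists, then there is a bounded pricing rule $P$ such that $(\mu^*,P)$ is a Kyle-Back equilibrium in the whole class $\sU$.
\end{thm}

When $\hQ$ is the law of $Z$, the class in (iii) contains all admissible strategies that can be treated by a Girsanov transformation. The proof of Theorem \ref{exist} is given in the next section.

\subsection{Two Lemmas and the Proof of Theorem \ref{equiv}}

Put $\kappa=\max_tw_t+\int_0^T|w'_t|dt$.

\begin{lem}\label{price}
Let $\hF$ be a filtration, $\eta\in L^2$, and $\hat\eta_t=\hE[\eta|\cF_t]$. The equation $R_t=\hE[\eta+\int_0^T\gamma_sR_sds\,|\,\cF_t]$ has a unique square integrable solution, and
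\begin{equation}\label{R}
R_t=w_t\hat\eta_t-\int_0^tw'_s\hat\eta_sds,\qquad \hat\eta_t=\frac{R_t}{w_t}-\int_0^t\gamma_sR_sds,\qquad \int_0^T\gamma_tR_tdt=-\int_0^Tw'_t\hat\eta_tdt .
\end{equation}
In particular $\|R_t\|_p\le\kappa\|\eta\|_p$ for $p=2,\infty$.
\end{lem}

\begin{proof}
A solution is a martingale. For a martingale $R$, and with $A_t=\int_0^t\gamma_sR_sds$, the equation reads $R=\hat\eta+A+\Gamma R$, that is, $R=w(\hat\eta+A)$. This is the linear ODE $A'=\gamma w(\hat\eta+A)$, or $(wA)'=-w'\hat\eta$. Its unique solution with $A_0=0$ gives (\ref{R}). The process $R$ so obtained is indeed a martingale.
\end{proof}

Given a strategy with disclosure, we choose $a$ predictable and write
\begin{equation}\label{UW}
U_t=X_t-\int_0^ta_sds,\qquad W_t=U_t+Z_t,\qquad M_t=\hE[\xi|\cF_t].
\end{equation}
Then $U$ has zero energy, $\hE[U_t-U_s|\cF_s]=0$ for $s\le t$, and $W$ is $\hF$-adapted.

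\begin{lem}\label{normal}
For every strategy with disclosure,
\begin{equation}\label{Jbar}
\bar J(X,\hF)=\hE[\xi U_T]-\int_0^Tw'_t\,\hE[M_tU_t]\,dt .
\end{equation}
Moreover, there is a balanced strategy $\tilde X$ with $\hE[\xi\tilde X_T]=\bar J(X,\hF)$, such that $\tilde X-X$ is absolutely continuous.
\end{lem}

\begin{proof}
Let $P$ be the rational price for $\hF$, and $V$ the corresponding value. As $a$ is predictable, $\hE\int_0^TP_ta_tdt=\hE[V\int_0^Ta_tdt]$. Hence $\bar J(X,\hF)=\hE[VU_T]$. Now (\ref{Jbar}) follows from $V=\xi-\int_0^Tw'_tM_tdt$ and $\hE[M_tU_T]=\hE[M_tU_t]$.

Let $R$ be given by Lemma \ref{price} with $\eta=U_T$, and put $\tilde X_t=U_t+\int_0^t\gamma_sR_sds$. The pair $(\tilde X,\hF)$ has the same $U$ and $P$ as $(X,\hF)$, and so the same profit. Since $R_t=\hE[\tilde X_T|\cF_t]$, it satisfies (\ref{bal}) with $\cF_s$ in place of $\cF^Y_s$. By (\ref{J}) its profit is therefore $\hE[\xi\tilde X_T]$. Finally, $\tilde X+Z$ is $\hF$-adapted, so (\ref{bal}) and Definition \ref{strat} also hold for the filtration that it generates.
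\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Part (i) follows from (\ref{immune}) and Lemma \ref{normal}. In (ii) we have $\bar J(\mu^*)=J(\mu^*,P)\ge J(\mu,P)=\hE^\mu[\xi X_T]$ for all $\mu\in\sB$, and (i) applies.

(iii) By (\ref{immune}), $J(\mu^*,P^\e)=J^*$. Hence
\[
J^*\ge\bar J(\mu_\e)=(1-\e)J^*+\e J(\mu,P^\e),
\]
which is the inequality in (\ref{stable}). Let $\rho_t,\rho^*_t$ be the densities of $\mu,\mu^*$ with respect to $\mu+\mu^*$ on $\cF^Y_t$. Let $M,M^*,M^\e$ be the conditional means of $\xi$ under $\mu,\mu^*,\mu_\e$. By the Bayes formula,
\[
M^\e_t-M^*_t=\pi^\e_t(M_t-M^*_t),\qquad \pi^\e_t=\frac{\e\rho_t}{(1-\e)\rho^*_t+\e\rho_t}\in[0,1],
\]
and $\pi^\e_t\to0$ on $\{\rho^*_t>0\}$ as $\e\to0$. Since $\rho^*_t\pi^\e_t\le\e\rho_t/(1-\e)$, we have $\hE^{\mu^*}|\pi^\e_tM_t|^2\le\e\|\xi\|_2^2/(1-\e)$. Thus $M^\e\to M^*$ in $L^2(dt\otimes\mu^*)$, and (\ref{R}) gives the same convergence for the prices.

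Now suppose that $\mu\in\sU(\hQ^*)$ and $P^*\in L^2(dt\otimes\mu)$. Then $\rho^*_t>0$ $\mu$-a.s.\ for $t<T$, and $M^*\in L^2(dt\otimes\mu)$ by the second identity in (\ref{R}). By dominated convergence $M^\e\to M^*$, and hence $P^\e\to P^*$, in $L^2(dt\otimes\mu)$. Letting $\e\to0$ in (\ref{stable}) gives $J(\mu,P^*)\le J^*$.
\end{proof}

\section{Proof of Theorem \ref{exist}}

Throughout this section Assumption \ref{A2} is in force.

\subsection{The Strategy}

The key fact is that the unexpected part of the insider's trades cannot be rougher than the noise.

\begin{lem}\label{apriori}
For every strategy with disclosure, the process $U$ in (\ref{UW}) satisfies
\begin{equation}\label{holder}
\|U_t-U_s\|_2\le\frac{K}{2^{H-1/2}-1}\,|t-s|^H .
\end{equation}
\end{lem}

\begin{proof}
Divide $[s,t]$ into $2^n$ equal intervals $I$, and write $\Delta_I$ for the increment over $I$. Put
\[
u_n^2=\sum_I\|\Delta_IU\|_2^2,\qquad z_n^2=\sum_I\|\Delta_IZ\|_2^2 .
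\]
Then $u_n\to0$, and $z_n\le K|t-s|^H2^{-n(H-1/2)}$. Let $I'$ and $I''$ be the left and right halves of an interval of generation $n-1$. Since $\Delta_{I'}U+\Delta_{I'}Z=\Delta_{I'}W$ is known to the market at the start of $I''$, it is orthogonal to $\Delta_{I''}U$. Summing over all such pairs, we get
\[
u_{n-1}^2=u_n^2+2\sum\hE[\Delta_{I'}U\,\Delta_{I''}U]=u_n^2-2\sum\hE[\Delta_{I'}Z\,\Delta_{I''}U]\le u_n^2+2z_nu_n .
\]
Hence $u_{n-1}\le u_n+z_n$, and $u_0\le\sum_{n\ge1}z_n$. This is (\ref{holder}).
\end{proof}

Let $\sU_n$ be the set of admissible strategies for which one can choose $a$ with $\hE\int_0^Ta_t^2dt\le n$. These sets are convex and increase to $\sU$.

\begin{lem}\label{compact}
Each $\sU_n$ is compact for weak convergence. For $\eta\in L^2(\cG)$, $t\in[0,T]$, and bounded continuous $F:\hC\to\hR$, the map $\mu\mapsto\hE^\mu[\eta F(Y)X_t]$ is continuous on $\sU_n$.
\end{lem}

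\begin{proof}
Take a sequence in $\sU_n$ with predictable $a$, and write $Y=W+A$ with $A_t=\int_0^ta_sds$. By (\ref{holder}), $\hE|W_t-W_s|^2\le C|t-s|^{2H}$. As $2H>1$, Kolmogorov's criterion shows that the laws of $W$ are tight in $\hC$. So are the laws of $A$, since balls of the Sobolev space $W^{1,2}(0,T)$ are compact in the uniform norm. Along a subsequence, $(\omega,Y,A)$ therefore converges in law. The law of $\omega$ is fixed. By Lusin's theorem, $(\eta,Z,Y,A)$ thus converges in law for every $\cG$-measurable $\eta$. The variables $X_t$ and $A_t$ are bounded in $L^2$, hence uniformly integrable.

We check that the limit belongs to $\sU_n$. The conditional independence in Definition \ref{strat}(i) is equivalent to
\[
\hE\big[F(Y_{\cdot\wedge t})(\eta-\hE[\eta|\cG_t])\big]=0
\]
for all bounded continuous $F$ and all bounded $\cG$-measurable $\eta$. This passes to the limit. By lower semicontinuity, in the limit $A$ is absolutely continuous with $\hE\int_0^T|A'_t|^2dt\le n$, and $X-A$ satisfies (\ref{holder}). Thus $X$ has zero energy. The identities $\hE[F(Y_{\cdot\wedge s})(X_t-X_s-A_t+A_s)]=0$ pass to the limit by uniform integrability, and they give (iii).

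For bounded $\eta$ the asserted continuity follows in the same way. It extends to $\eta\in L^2$ because $\|X_t\|_2$ is bounded on $\sU_n$.
\end{proof}

We now prove part (i). Let $\mu\in\sB$. Its predictable rate is $a=\gamma R$, where $R_t=\hE[X_T|\cF^Y_t]$. Since $X_T=U_T+\int_0^T\gamma_tR_tdt$, the process $R$ solves the equation of Lemma \ref{price} with $\eta=U_T$. Hence $\|R_t\|_2\le\kappa\|U_T\|_2$, which by (\ref{holder}) is bounded uniformly in $\mu$. It follows that $\|X_t-X_s\|_2\le C|t-s|^H$, and that $\sB\subseteq\sU_n$ for some $n$.

By Lemma \ref{compact} the constraints (\ref{bal}) define a closed subset of $\sU_n$. Thus $\sB$ is compact, and it contains the strategy $X=0$. The continuous functional $\hE^\mu[\xi X_T]$ attains its maximum on $\sB$ at some $\mu^*$. By Theorem \ref{equiv}(i), $\mu^*$ solves (\ref{opt}).

\subsection{The Pricing Rule}

Call a rule {\it elementary} if
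\[
P(t,y)=\sum_iF_i(y_{\cdot\wedge t_i})\mathbf 1_{(t_i,t_{i+1}]}(t)
\]
for a finite partition of $[0,T]$ and bounded continuous functions $F_i$. If $\xi$ is bounded, we also require $|F_i|\le\kappa\|\xi\|_\infty$. By Lemma \ref{price}, every rational price then obeys the same bound. By a monotone class argument and truncation, the rational price of any strategy $\mu$ is a limit of elementary rules in $L^2(dt\otimes\mu)$. For an elementary rule,
\[
J(\mu,P)=\hE^\mu[\xi X_T]-\sum_i\hE^\mu\Big[F_i(Y_{\cdot\wedge t_i})\big(X_{t_{i+1}}-X_{t_i}-(\Gamma_{t_i}-\Gamma_{t_{i+1}})X_T\big)\Big],
\]
which is continuous on $\sU_n$ by Lemma \ref{compact}.

Let $\sC_n$ be the convex set of elementary rules at distance less than $1/n$ from $P^*$ in $L^2(dt\otimes\mu^*)$. Fix $\mu\in\sU_n$. By (\ref{stable}), for small $\e$ the price $P^\e$ is at distance less than $1/n$ from $P^*$, and $J(\mu,P^\e)\le J^*$. Approximate $P^\e$ by elementary rules in $L^2(dt\otimes\mu_\e)$, hence under both $\mu$ and $\mu^*$. We obtain $\inf_{P\in\sC_n}J(\mu,P)\le J^*$.

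The minimax theorem of \cite{Fan} applies to a function on the product of a compact convex set and a convex set that is affine in each variable and continuous in the first. Therefore
\[
\inf_{P\in\sC_n}\max_{\mu\in\sU_n}J(\mu,P)=\max_{\mu\in\sU_n}\inf_{P\in\sC_n}J(\mu,P)\le J^* .
\]
Choose $P^n\in\sC_n$ such that $J(\cdot,P^n)\le J^*+1/n$ on $\sU_n$. This proves (ii).

For (iii), the rules $P^n$ are uniformly bounded. A subsequence therefore converges weak$^*$ in $L^\infty(dt\otimes(\hQ+\hQ^*))$, over the predictable $\sigma$-field of $[0,T]\times\hC$. The limit $P$ is a bounded Borel pricing rule. It equals $P^*$ $dt\otimes\hQ^*$-a.e., so it is rational for $\mu^*$. If $\mu\in\sU(\hQ+\hQ^*)$, then the last term in (\ref{J}) is the integral of the rule against a finite signed measure on the predictable $\sigma$-field, which is absolutely continuous with respect to $dt\otimes(\hQ+\hQ^*)$. Consequently
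\[
J(\mu,P)\le\limsup_nJ(\mu,P^n)\le J^*=J(\mu^*,P).
\]
If a medial limit exists, put instead $P(t,y)=\med_nP^n(t,y)$. Since the medial limit commutes with integration, $P=P^*$ $dt\otimes\hQ^*$-a.e., and $J(\mu,P)=\med_nJ(\mu,P^n)\le J^*$ for every $\mu\in\sU$. This completes the proof.\qed

\section{A Necessary Condition at the Terminal Time}

In the Gaussian model with Brownian noise, \cite{MSZ} finds that an optimal intensity forces $P_T=V_T$. For fractional noise this property needs no assumption on the law of $\xi$. In particular, the equilibrium of Theorem \ref{exist} is informative.

\begin{thm}\label{reveal}
Let $Z$ be a fractional Brownian motion with $H\in(1/2,1)$. Suppose that $\hG$ is generated by $Z$ and a filtration $\hG^0$ independent of $Z$, and that $\xi$ is $\cG^0_{T-}$-measurable. Then under every solution of (\ref{opt}), $P_t\to V$ in $L^2$ as $t\uparrow T$.
\end{thm}

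\begin{proof}
We use the notation (\ref{UW}) with $\hF=\hF^Y$. Since $Y$ is continuous, $M_t\to M_T$ in $L^2$. By (\ref{R}), $V-P_T=\xi-M_T$. Suppose that $\hE|\xi-M_T|>0$. We shall improve the strategy on $[s,T]$, where $s=T-2\delta$ and $\delta$ is small. Put $r=T-\delta$ and
\[
D=Z_T-Z_r,\qquad D^*=\hE[D|\cG_r]-\hE[D|\cG_s],\qquad e=\hE[\xi|\cG_s]-M_s .
\]
Recall that $Z_t=\int_0^tK_H(t,u)d\beta_u$ for a Brownian motion $\beta$ with the same filtration, where
\[
\partial_tK_H(t,u)=c_H(t/u)^{H-1/2}(t-u)^{H-3/2}
\]
(see \cite[\S5.1]{Nua}). Hence $D^*=\int_s^r[K_H(T,u)-K_H(r,u)]d\beta_u$ satisfies $\hE|D^*|\ge c\delta^H$ with $c>0$. The centered Gaussian variables $D^*$ and $D-\hE[D|\cG_r]$ are independent of each other. By Definition \ref{strat}(i), the pair is independent of $\sigma(\xi)\vee\cG_s\vee\cF_s$.

Fix $\e\in(0,1/4]$, and let $\varphi=\sgn e-\hE[\sgn e|\cF_s]$. Using an independent uniform variable, generate $\chi\in\{-1,1\}$ with conditional mean $\frac12\sgn D^*+\e\varphi$. Then
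\begin{equation}\label{chi}
\hE[\chi|\cF_s]=0,\qquad \hE[\xi\chi|\cF_s]=\e\hE\big[|e|\,\big|\cF_s\big],\qquad \hE[D\chi|\cF_s]=\tfrac12\hE|D^*|+\e\hE[D\varphi|\cF_s].
\end{equation}
Let $\tilde\cF_t=\cF_{t\wedge s}$ for $t<r$, and $\tilde\cF_t=\cF_s\vee\sigma(\chi)$ for $t\ge r$. Define $\tilde W=W$ on $[0,s]$, and
\[
\tilde W_t=W_s+\hE[Z_t-Z_s|\cF_s]\ \text{ on }[s,r],\qquad \tilde W_t=\tilde W_r+\hE[Z_t-Z_r|\tilde\cF_r]\ \text{ on }[r,T].
\]
This process is $H$-H\"older in $L^2$, and we take its continuous version. Then $(\tilde W-Z,\tilde\hF)$ is a strategy with disclosure, with $a=0$. By Lemma \ref{normal} its profit $\tilde J$ is at most $J^*$.

We compare the two profits by (\ref{Jbar}). The integrands agree on $[0,s]$ and are bounded. The increments $\tilde W_T-W_s$ and $W_T-W_s$ have the same conditional mean given $\cF_s$. Therefore
\[
\tilde J-J^*=\hE[(\xi-M_s)(\tilde W_T-W_s)]-\hE[(M_T-M_s)(W_T-W_s)]+O(\delta).
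\]
By (\ref{holder}) the second term is $o(\delta^H)$. Next, $\tilde W_T-W_s$ differs from its conditional mean by $\chi\hE[D\chi|\cF_s]$. By (\ref{chi}), the first term is thus
\[
\hE\big[\hE[\xi\chi|\cF_s]\,\hE[D\chi|\cF_s]\big]\ge\Big(\frac{c\e}2\hE|e|-2\e^2\|\xi\|_2\Big)\delta^H .
\]
As $\delta\to0$ we have $\hE|e|\to\hE|\xi-M_T|>0$. Taking first $\e$ and then $\delta$ small, we get $\tilde J>J^*$, a contradiction.
\end{proof}

\section{A Worked-out Case: the Gaussian Model}

We return to the dynamics (\ref{OU}), and show that Assumption \ref{A2} cannot be relaxed to $H=1/2$.

\begin{assum}\label{A3}
$V_0$ is a normal random variable, $B$ is a Brownian motion, and $Z$ is a fractional Brownian motion with index $H\in(0,1)$. They are independent and generate $\hG$. The functions $f,g,h,\sigma$ are of class $C^1$, with $\sigma>0$ and $g_T\ne0$. The data $(\xi,\gamma)$ are given by (\ref{OUxi}).
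\end{assum}

A strategy is {\it Gaussian} if $(V_0,B,Z,X)$ is jointly Gaussian. A pricing rule is {\it regular} if it is square integrable under every absolutely continuous Gaussian strategy. This holds, for example, if $|P(t,y)|\le C\exp(C\sup_s|y_s|)$. The condition only ensures that the insider is allowed to use such strategies.

\begin{thm}\label{sharp}
Under Assumption \ref{A3}, problem (\ref{opt}) has a solution if and only if $H>1/2$. More precisely:

(i) if $H>1/2$, there is a balanced Gaussian solution, and under it $P_t\to V_T$ in $L^2$ as $t\uparrow T$;

(ii) if $H=1/2$, then $J^*$ is finite but is not attained;

(iii) if $H<1/2$, then $J^*=\infty$.

\noindent If $H\le1/2$, there is no Kyle-Back equilibrium with a regular pricing rule.
\end{thm}

For $H=1/2$ and $f=g=h=0$, an equilibrium exists when the initial private information is large enough \cite{BP98,Dani}. By (ii), it is destroyed by the perturbation $dV_t=g(P_t-V_t)dt+\sigma_tdB_t$, for every constant $g\ne0$.

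Let $J^G$ be the supremum of $\hE[\xi X_T]$ over balanced, absolutely continuous Gaussian strategies. By (\ref{immune}), an equilibrium with a regular rule has $\bar J(\mu^*)\ge J^G$, and so does any solution of (\ref{opt}). For the nonexistence statements it is thus enough to prove that
\begin{equation}\label{goal}
\bar J(\mu)<J^G\qquad\text{for every }\mu\in\sU .
\end{equation}
The construction in Lemma \ref{normal} uses only conditional expectations and linear operations. Hence $\bar J(X,\hF)\le J^G$ whenever $X$ is absolutely continuous and $\hF$ is generated by variables that are jointly Gaussian with $(V_0,B,Z,X)$.

By (\ref{Jbar}) we may assume that $\hE\xi=0$. Put $\xi_t=\hE[\xi|\cG_t]$ and $s_t=\hE\xi_t^2$. Then $s'_t=\phi_t^2\sigma_t^2$ is positive and Lipschitz.

\subsection{The Cases $H\ne1/2$}

Let $H>1/2$, and take $\mu^*$ from Theorem \ref{exist}. Write $Y=Y^1+Y^2$, where $Y^1_t$ is the orthogonal projection of $Y_t$ onto the closed linear span of $1,V_0,B,Z$. By Definition \ref{strat}(i), $Y^1_t$ is $\cG_t$-measurable. Replace $Y^2$ by an independent centered Gaussian process with the same covariance. All first and second moments are unchanged. So the new process has a continuous version and zero energy, and $\hE[\xi X_T]$ is the same. It satisfies Definition \ref{strat}(i), and also (\ref{bal}), since orthogonality implies independence for Gaussian variables. Together with Theorem \ref{reveal} this proves (i).

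Let $H<1/2$. Divide $[T/2,T]$ into $m$ intervals $[t_i,t_{i+1}]$ of length $\delta$. By private randomization at time $T/2$, write $\xi_{T/2}=b\sum_iG_i$, where $b^2=s_{T/2}/m$ and the $G_i$ are independent standard normal variables. The insider trades at the rate $\delta^{H-1}G_i$ on $[t_i,t_{i+1})$, and discloses $G_i$ at time $t_{i+1}$.

For $t\in[t_i,t_{i+1})$ the market knows the $G_j$ with $j<i$, and the path of $Z+G_ix$ up to time $t$, where $x'=\delta^{H-1}\mathbf 1_{[t_i,t_{i+1})}$. For a step function $\varphi$, the spectral representation of $Z$ gives $\|\int\varphi\,dZ\|_2^2=c\int_\hR|\hat\varphi(\lambda)|^2|\lambda|^{1-2H}d\lambda$. By the Plancherel and Cauchy-Schwarz inequalities,
\[
\Big|\int\varphi\,dx\Big|^2\le C\Big\|\int\varphi\,dZ\Big\|_2^2\int_\hR\delta^{2H}\frac{\sin^2(\lambda\delta/2)}{(\lambda\delta/2)^2}|\lambda|^{2H-1}d\lambda=C_H\Big\|\int\varphi\,dZ\Big\|_2^2,
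\]
where $C_H<\infty$ does not depend on $\delta$ or $i$. Consequently
\[
\Var(G_i|\cF_t)\ge\inf_\varphi\Big\{\Big(1-\int\varphi\,dx\Big)^2+\Big\|\int\varphi\,dZ\Big\|_2^2\Big\}\ge\frac1{1+C_H}.
\]
On $[t_i,t_{i+1}]$ the function $c_r=\hE[M_rG_i]=b(1-\Var(G_i|\cF_r))$ is nondecreasing, and it equals $b$ at $t_{i+1}$. By (\ref{R}),
\[
\hE[(V-P_t)G_i]=\hE[(P_{t_{i+1}}-P_t)G_i]=\int_{(t,t_{i+1}]}w_r\,dc_r\ge\frac{b\min w}{1+C_H}.
\]
The profit is thus at least a positive constant times $m\delta^Hb$, which is of order $m^{1/2-H}$. Hence $J^G=\infty$. This proves (iii) and (\ref{goal}).

\subsection{The Case $H=1/2$: a Dual Bound}

From now on $Z$ is a Brownian motion. The martingale $\zeta_t=(\xi_t,Z_t)^\top$ has covariance $Q_t=\mathrm{diag}(s_t,t)$. We write $\succeq$ for the order of symmetric matrices. For a strategy with disclosure put
\[
\hat\zeta_t=\hE[\zeta_T|\cF_t]=\hE[\zeta_t|\cF_t],\qquad N_t=\hE[\hat\zeta_t\hat\zeta_t^\top],\qquad L_t=\hE[M_tW_t].
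\]
The function $N$ is nondecreasing, and $N_t\preceq Q_t$. Let $n_t$ be the density of the absolutely continuous part of $dN$. The process $W=U+Z$ is now an $\hF$-martingale. Since $U$ has zero energy, $\hE|W_t-W_s|^2=t-s$. Hence
\begin{equation}\label{L}
|L_t-L_s|^2\le(N^{11}_t-N^{11}_s)(t-s),
\end{equation}
so that $L_t=\int_0^t\ell_rdr$ with $\ell^2\le n^{11}$ a.e. We have $\hE[\xi U_T]=L_T$, $\hE[M_tU_t]=L_t-N^{12}_t$, and $N^{12}_{0+}=0$. Thus (\ref{Jbar}) becomes
\begin{equation}\label{JN}
\bar J=L_T-\int_0^Tw'_t(L_t-N^{12}_t)dt=\int_0^Tw_t\ell_tdt-\int_{(0,T)}(w_t-1)\,dN^{12}_t .
\end{equation}
In particular $J^*<\infty$. Conversely, Gaussian strategies can approximate any smooth covariance path.

\begin{lem}\label{attain}
Let $q_t\succeq0$ be continuous, with $\int_0^tq_rdr\preceq Q_t$ for all $t$. Then
\[
F(q):=\int_0^T\Big(w_t\sqrt{q^{11}_t}-(w_t-1)q^{12}_t\Big)dt\le J^G .
\]
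\end{lem}

\begin{proof}
Let $\delta=T/m$, $t_i=i\delta$, $D_0=0$ and $D_i=\int_{t_{i-1}}^{t_i}q_rdr$. We first construct independent centered Gaussian vectors $\eta_i$ with covariance $D_i$, known to the insider at time $t_i$, such that $\zeta_{t_i}-\sum_{j\le i}\eta_j$ is independent of $\eta_0,\dots,\eta_i$. Put $\eta_0=0$. At step $i$ the vector $\epsilon_i=\zeta_{t_i}-\sum_{j<i}\eta_j$ has covariance $C_i=Q_{t_i}-\sum_{j<i}D_j\succeq D_i$. With $C_i^+$ the pseudo-inverse, let $\eta_i$ be the sum of $D_iC_i^+\epsilon_i$ and an independent centered Gaussian vector with covariance $D_i-D_iC_i^+D_i$. Then $\hE[\eta_i\eta_i^\top]=\hE[\epsilon_i\eta_i^\top]=D_i$, as required. Write $\eta_i^1=\sqrt{D_i^{11}}\,G_i$ with $G_i$ standard normal; if $D_i^{11}=0$, take $G_i$ independent of everything else.

For $0\le r<\delta$ put
\begin{align*}
\beta^i_r&=Z_{t_i+r}-Z_{t_i}-\int_0^r\frac{Z_{t_i+u}-Z_{t_i}}{u}\,du,\\
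W_{t_i+r}&=W_{t_i}+\frac{r}{\sqrt\delta}G_i+(\delta-r)\int_0^r\frac{d\beta^i_u}{\delta-u},\qquad W_0=0,
\end{align*}
and extend $W$ by continuity. The first formula is the transformation of Jeulin and Yor \cite{JY}. A covariance computation shows that the $\beta^i$ are independent Brownian motions, independent of all the $Z_{t_j}$. They are therefore independent of $\zeta_T$ and of all the $\eta_j$ and $G_j$. The second formula is a Brownian bridge whose total increment is $\sqrt\delta\,G_i$.

Let $\cF_t$ be generated by $W_{\cdot\wedge t}$ and by the $\eta_j$ with $t_{j+1}\le t$. On $[t_i,t_{i+1}]$ the increments of $W$ form a Brownian motion independent of $\cF_{t_i}$. Thus $W$ is an $\hF$-martingale. The process $X=W-Z$ is absolutely continuous. Its rate at time $t_i+r$ has $L^2$-norm at most $r^{-1/2}+(\delta-r)^{-1/2}$, which is integrable, so $X$ has zero energy. Hence $(X,\hF)$ is a Gaussian strategy with disclosure, with $a=0$. Since $\hat\zeta_{t_{i+1}}=\sum_{j\le i}\eta_j$,
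\[
N_{t_{i+1}}=\int_0^{t_i}q_rdr,\qquad L_{t_{i+1}}=\sum_{j\le i}\sqrt{\delta D^{11}_j}.
\]
By monotonicity and (\ref{L}), $N_t\to\int_0^tq_rdr$ and $L_t\to\int_0^t\sqrt{q^{11}_r}dr$ uniformly as $m\to\infty$. By (\ref{JN}) the profits converge to $F(q)$.
\end{proof}

For a measure $\nu$ on $(0,T]$ with values in the nonnegative definite $2\times2$ matrices, finite on compact sets, define
\begin{equation}\label{Theta}
\Theta_t=\nu((t,T])+\frac{w_t-1}2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\psi_t=\sup_{q\succeq0}\Big\{w_t\sqrt{q^{11}}-\tr(\Theta_tq)\Big\}\in[0,\infty].
\end{equation}

\begin{lem}\label{dual}
There is such a measure with $\int_{(0,T]}\tr(Q_t\,\nu(dt))+\int_0^T\psi_tdt\le J^G$.
\end{lem}

\begin{proof}
Fix $\tau\in(0,T)$. Consider the concave functional $F$ on the continuous $q\succeq0$ that vanish on $[0,\tau]$, subject to $\int_0^tq_rdr\preceq Q_t$ for $t\in[\tau,T]$. The point $q=0$ is strictly feasible, and the value is at most $J^G$ by Lemma \ref{attain}. The Lagrange multiplier theorem \cite[\S8.3]{Lue} provides a nonnegative definite matrix measure $\nu^\tau$ on $[\tau,T]$ such that
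\[
F(q)+\int\tr\Big[\Big(Q_t-\int_0^tq_rdr\Big)\nu^\tau(dt)\Big]\le J^G
\]
for all such $q$, feasible or not. By approximation this extends to bounded measurable $q\succeq0$ vanishing on $[0,\tau]$. Using Fubini's theorem and maximizing pointwise in $q_t$, we find
\[
\int\tr(Q\,d\nu^\tau)+\int_\tau^T\psi^\tau_tdt\le J^G,
\]
where $\psi^\tau$ corresponds to $\nu^\tau$. Since $Q_t\succ0$ for $t>0$, the $\nu^\tau$ are bounded on compact subsets of $(0,T]$. Along a sequence $\tau\to0$ they converge vaguely to some $\nu$, and $\nu^\tau((t,T])\to\nu((t,T])$ for a.e.\ $t$. The supremum in (\ref{Theta}) is nonnegative and lower semicontinuous in $\Theta_t$, so Fatou's lemma gives the claim.
\end{proof}

\subsection{The Case $H=1/2$: Nonexistence}

Suppose, contrary to (\ref{goal}), that some admissible strategy has $\bar J\ge J^G$. We shall show that it must reveal both $\xi_T$ and $Z_T$, although it reveals information in only one direction at each instant. Fix $\nu$ as in Lemma \ref{dual}, and put $\Sigma_t=Q_t-N_{t-}\succeq0$ for $t\in(0,T]$.

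\medskip
{\it Step 1. $\Theta_t\succ0$ for $0<t<T$.} As $\psi$ is finite a.e.\ and $\Theta$ is right continuous, $\Theta_t\succeq0$ on $(0,T)$. If $\Theta^{22}_t=0$, then $\nu^{22}$ and $\nu^{12}$ vanish on $(t,T]$. Then $\Theta\succeq0$ forces $w=1$ on $(t,T)$, contrary to $w'_T=-g_T\neq0$. Thus $\Theta^{22}>0$, and any null vector $u\neq0$ of $\Theta_t$ has $u_1\ne0$. Taking $q$ proportional to $uu^\top$ in (\ref{Theta}), we get
\begin{equation}\label{psi}
\psi_r\ge\frac{w_r^2u_1^2}{4\,u^\top\Theta_ru}.
\end{equation}
For a null vector of $\Theta_t$ we have $u^\top\Theta_ru\le C(r-t)$ when $r>t$. This contradicts the integrability of $\psi$. Since $\Theta_{t-}\succeq\Theta_t$, it also follows that $\Theta^{-1}$ is locally bounded on $(0,T)$.

\medskip
{\it Step 2. The equality conditions.} By Fubini's theorem,
\[
\int_{(0,T]}\tr(N_{t-}\nu(dt))\ge\int_{(0,T)}\tr\big(\nu((t,T])\,dN_t\big).
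\]
Subtracting (\ref{JN}) from the inequality of Lemma \ref{dual}, we therefore obtain
\[
0\ge\int_{(0,T]}\tr(\Sigma\,d\nu)+\int_{(0,T)}\tr(\Theta\,dN^{\rm sing})+\int_0^T\big[\psi_t+\tr(\Theta_tn_t)-w_t\ell_t\big]dt,
\]
where $dN^{\rm sing}$ is the singular part of $dN$. All three integrands are nonnegative, so they vanish. By Step 1, $N$ is absolutely continuous on $(0,T)$. Also, for a.e.\ $t$, the matrix $n_t$ attains the supremum in (\ref{Theta}), and $\ell_t=\sqrt{n_t^{11}}$.

Any $q\succeq0$ can be written as $kk^\top+\tilde q$ with $k_1=\sqrt{q^{11}}$ and $\tilde q\succeq0$. The expression in (\ref{Theta}) is then $w_tk_1-k^\top\Theta_tk-\tr(\Theta_t\tilde q)$. Its unique maximizer has $\tilde q=0$ and $k=k_t$, where
\begin{equation}\label{k}
k_t=\frac{w_t}2\,\Theta_t^{-1}\binom10 .
\end{equation}
The function $k$ is right continuous with left limits on $(0,T)$, and $k_{1,t}>0$. We conclude that
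\begin{equation}\label{KKT}
\Sigma'=Q'-kk^\top\ \text{ and }\ \ell=k_1\ \text{ a.e.},\qquad \int_{(0,T]}\tr(\Sigma\,d\nu)=0 .
\end{equation}

\medskip
{\it Step 3. $\nu$ is absolutely continuous on $(0,T)$.} Let $\bar\nu=\tr\nu$, and suppose that it has a nonzero singular part on $(0,T)$. By (\ref{KKT}) and the differentiation theorem for measures, there are $t\in(0,T)$ and $D\succeq0$ with $\tr D=1$ such that, for $I_r=(t-r,t+r]$ and $r\downarrow0$,
\[
\tr(D\Sigma_t)=0,\qquad \frac{\bar\nu(I_r)}r\to\infty,\qquad\frac{\nu(I_r)}{\bar\nu(I_r)}\to D .
\]
The nonnegative function $\varphi=\tr(D\Sigma)$ vanishes at $t$, so its left derivative there is nonpositive. Thus $k_{t-}^\top Dk_{t-}\ge\tr(DQ'_t)>0$, and $v:=Dk_{t-}\ne0$. By (\ref{Theta}) and (\ref{k}),
\[
\Theta_{t+r}(k_{t+r}-k_{t-r})=\nu(I_r)k_{t-r}+O(r)=\bar\nu(I_r)\,(v+o(1)).
\]
Using the convexity of $k\mapsto k^\top Dk$ and the Lipschitz property of $Q'$, we find for a.e.\ small $r$ that
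\begin{align*}
\varphi'(t+r)-\varphi'(t-r)&\le Cr-2k_{t-r}^\top D(k_{t+r}-k_{t-r})\\
&=Cr-\bar\nu(I_r)\big(2v^\top\Theta_t^{-1}v+o(1)\big)<0 .
\end{align*}
Integration gives $\varphi(t+r)+\varphi(t-r)<2\varphi(t)=0$, which is impossible.

\medskip
{\it Step 4. $\Sigma_t\succ0$ for a.e.\ $t$.} Write $\Delta$ for increments over $[t,t+\delta]$. The quantity $\delta^{-1}\int_0^{T-\delta}\|\Delta U\|_2^2dt$ is an average of sums of squared increments along partitions of mesh $\delta$, so it tends to zero. Hence there is a sequence $\delta\to0$ along which $\|\Delta U\|_2=o(\sqrt\delta)$ for a.e.\ $t$. Take such a $t\in(0,T)$ at which $k$ is continuous, and suppose that $\Sigma_tu=0$ for some $u\ne0$. We write $\approx$ for equality up to $o(\sqrt\delta)$ in $L^2$ along this sequence.

The function $u^\top\Sigma u$ is differentiable at $t$ and has its minimum $0$ there. So $u^\top\Sigma_{t+\delta}u=o(\delta)$, that is, $u^\top\Delta\zeta\approx u^\top\Delta\hat\zeta$. By (\ref{KKT}), $\Delta\hat\zeta$ has covariance $k_tk_t^\top\delta+o(\delta)$, and $\hE[\Delta M\Delta W]=k_{1,t}\delta+o(\delta)$. It follows that $\Delta M\approx k_{1,t}\Delta W$, and then that
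\[
\Delta\hat\zeta\approx\frac{k_t}{k_{1,t}}\Delta M\approx k_t\Delta W\approx k_t\Delta Z .
\]
Therefore $u_1\Delta\xi+u_2\Delta Z\approx(u^\top k_t)\Delta Z$. Since $\Delta\xi$ and $\Delta Z$ are independent and $s'_t>0$, we get $u_1=0$ and $k_{2,t}=1$. Thus $\Sigma^{12}_t=0$, while $(\Sigma^{12})'_t=-k_{1,t}\neq0$. Such a $t$ is an isolated zero of $\Sigma^{12}$, and there are only countably many of these.

\medskip
{\it Step 5. The terminal time.} By (\ref{KKT}), $\nu$ is carried by $\{\det\Sigma=0\}$. Steps 3 and 4 give $\nu((0,T))=0$. Put $\Lambda=\nu(\{T\})$, so that $\Theta_t=\Lambda+O(T-t)$ and $\Lambda^{22}=\Theta^{22}_t>0$. A nonzero null vector $u$ of $\Lambda$ would have $u_1\ne0$, and (\ref{psi}) would again make $\psi$ nonintegrable. Hence $\Lambda\succ0$. Now (\ref{KKT}) gives $\Sigma_T=0$, and by (\ref{k}) $k_t$ has a finite limit $k_T$ as $t\uparrow T$. Choose $u\ne0$ orthogonal to $k_T$. For $t$ close to $T$,
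\[
u^\top\Sigma_tu=\int_t^T\big[(u^\top k_r)^2-u^\top Q'_ru\big]dr<0,
\]
because $Q'_T\succ0$. This contradicts $\Sigma_t\succeq0$. We have proved (\ref{goal}), and with it Theorem \ref{sharp}.\qed

\begin{thebibliography}{99}
\small

\bibitem{B92} K. Back, Insider trading in continuous time, {\it Rev. Financ. Stud.} 5 (1992), 387--409.

\bibitem{BP98} K. Back and H. Pedersen, Long-lived information and intraday patterns, {\it J. Financ. Markets} 1 (1998), 385--402.

\bibitem{BHMO} F. Biagini, Y. Hu, T. Meyer-Brandis and B. {\O}ksendal, Insider trading equilibrium in a market with memory, {\it Math. Financ. Econ.} 6 (2012), 229--247.

\bibitem{BFL} J.-P. Bouchaud, J. D. Farmer and F. Lillo, How markets slowly digest changes in supply and demand, arXiv:0809.0822.

\bibitem{CCD11} L. Campi, U. \c{C}etin and A. Danilova, Dynamic Markov bridges motivated by models of insider trading, {\it Stochastic Process. Appl.} 121 (2011), 534--567.

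\bibitem{CENV} R. Chhaibi, I. Ekren, E. Noh and L. Vy, A unified approach to informed trading via Monge-Kantorovich duality, arXiv:2210.17384.

\bibitem{Dani} A. Danilova, Stock market insider trading in continuous time with imperfect dynamic information, {\it Stochastics} 82 (2010), 111--131.

\bibitem{ENV} I. Ekren, E. A. Nikitopoulos and L. Vy, Multidimensional stochastic liquidity in Kyle's model of informed trading, arXiv:2607.10934.

\bibitem{Fan} K. Fan, Minimax theorems, {\it Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{JY} T. Jeulin and M. Yor, Filtration des ponts browniens et \'equations diff\'erentielles stochastiques lin\'eaires, {\it S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in Math. 1426, Springer, 1990, 227--265.

\bibitem{KX} D. Kramkov and Y. Xu, An optimal transport problem with backward martingale constraints motivated by insider trading, {\it Ann. Appl. Probab.} 32 (2022), 294--326.

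\bibitem{K85} A. S. Kyle, Continuous auctions and insider trading, {\it Econometrica} 53 (1985), 1315--1335.

\bibitem{Lue} D. G. Luenberger, {\it Optimization by Vector Space Methods}, Wiley, 1969.

\bibitem{MSZ} J. Ma, R. Sun and Y. Zhou, Kyle-Back equilibrium models and linear conditional mean-field SDEs, arXiv:1711.03223.

\bibitem{MT} J. Ma and Y. Tan, A generalized Kyle-Back strategic insider trading model with dynamic information, arXiv:2204.13137.

\bibitem{Meyer} P.-A. Meyer, Limites m\'ediales, d'apr\`es Mokobodzki, {\it S\'eminaire de Probabilit\'es VII}, Lecture Notes in Math. 321, Springer, 1973, 198--204.

\bibitem{Nua} D. Nualart, {\it The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Nutz} M. Nutz, Superreplication under model uncertainty in discrete time, {\it Finance Stoch.} 18 (2014), 791--803.

\bibitem{QZ} B. Qiao and J. Zhang, A new approach for the continuous time Kyle-Back strategic insider equilibrium problem, arXiv:2506.12281.

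\bibitem{RV} J.-C. Rochet and J.-L. Vila, Insider trading without normality, {\it Rev. Econom. Stud.} 61 (1994), 131--152.

\bibitem{VMTB} M. Vodret, I. Mastromatteo, B. T\'oth and M. Benzaquen, A stationary Kyle setup: microfounding propagator models, arXiv:2011.10242.

\end{thebibliography}

\end{document}
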